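\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Determination of hyperovals by lines through four finite points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q$ be even, let $f(X)\in\F_q[X]$ satisfy $1<\deg(f)\le q^{1/4}$, and let $\cS_f\subset\bP^2(\F_q)$ consist of the graph of $f$ together with $(1:0:0)$ and $(0:1:0)$. Ding and Zieve showed that $\cS_f$ is a hyperoval as soon as its two infinite points and at least $3+\log_3(\deg f)$ of its finite points lie in no collinear triple of $\cS_f$, and they listed the polynomials for which this happens. Their argument depends on the classification of finite simple groups. We give a short proof which avoids that classification, and which shows that four finite points are enough in every degree.
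\end{abstract}

\maketitle


\section{Introduction}

Let $q$ be a power of $2$. A set of $q+2$ points of $\bP^2(\F_q)$ is a \emph{hyperoval} if no three of them are collinear; see \cite[Ch.~8]{Hirschfeld} for the basic theory. Every hyperoval is projectively equivalent to a set of the following kind.

\begin{defn}
For $f(X)\in\F_q[X]$, put
\[
\cS_f:=\{(a:f(a):1):a\in\F_q\}\cup\{(1:0:0),(0:1:0)\}.
\]
A point of $\cS_f$ is an \emph{internal nucleus} if it is not collinear with any two other points of $\cS_f$.
\end{defn}

Thus $\cS_f$ is a hyperoval when all of its points are internal nuclei. Ding and Zieve \cite{DZ} discovered that, if $f(X)$ has small degree, then it is enough to check a few points. The purpose of this paper is to give a simple proof of their theorem, in the following stronger form.

\begin{thm}\label{main}
Suppose that $q=2^k$, and that the degree $n$ of $f(X)\in\F_q[X]$ satisfies $1<n\le q^{1/4}$. For any set $\cT\subseteq\cS_f$ consisting of $(1:0:0)$, $(0:1:0)$, and at least four finite points, the following are equivalent:
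\begin{enumerate}
\item every point of $\cT$ is an internal nucleus of $\cS_f$;
\item $\cS_f$ is a hyperoval;
\item there are degree-one $\rho(X),\eta(X)\in\F_q[X]$ with $f(X)=\rho(\eta(X)^n)$, and either
\begin{itemize}
\item $n=6$ and $k$ is odd, or
\item $n=2^\ell$ with $\ell\ge 1$ and $\gcd(k,\ell)=1$.
\end{itemize}
\end{enumerate}
\end{thm}

The main result of Ding and Zieve \cite[Thm.~1.2]{DZ} is the same equivalence for sets $\cT$ having at least $3+\log_3(n)$ finite points. Since $3+\log_3(n)>3$, it is a special case of Theorem~\ref{main}.

The hyperovals in (3) are due to Segre \cite{Segre1,Segre2}. That (2) implies (3) was proved by Caullery and Schmidt \cite{CS} for $n<\frac12q^{1/4}$. Their proof builds on the case of monomials, which is the conjecture of Segre and Bartocci \cite{SB} settled by Hernando and McGuire \cite{HM} and reproved by Zieve \cite{Z}. With no restriction on the degree, a theorem of Bichara and Korchm\'aros \cite{BK} says that more than $q/2$ internal nuclei force a hyperoval.

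The proof in \cite{DZ} begins by showing that $f'(X)=0$. It then uses ramification and decompositions of odd polynomials to find Dickson polynomials among the composition factors of
\[
g_a(X):=\frac{f(X+a)+f(a)}X,
\]
and ends with a comparison of coefficients. The first two steps use a bound on the number of critical values of an exceptional polynomial, which rests on the classification of finite simple groups. The variant in \cite[\S 4]{DZ} avoids that classification, but requires $n/2$ finite points.

We show that a comparison of coefficients can do the whole job. Our main tool is the \emph{gap} of $g_a(X)$, meaning the difference between the degrees of its two highest terms. When $4\mid n$, the gap turns out to be the same at all finite internal nuclei, and one further coefficient then determines the difference between any two of them. When $n\equiv 2\pmod 4$, the top coefficients produce three collinear points on the graph of $X^6$. We never need to consider derivatives, critical values or ramification.

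Besides standard properties of Dickson polynomials, we quote two classical theorems: Weil's bound for plane curves, and the description of exceptional polynomials of degree prime to the characteristic. Both are used in \cite{DZ}, and already in Zieve's treatment of monomials \cite{Z}; neither depends on the classification of finite simple groups. The idea of testing $g_a(X)$ against a Dickson polynomial by means of its top coefficients comes from \cite[\S 5]{Z} and \cite[Lemma~3.3]{DZ}, and our computation for $n\equiv 2\pmod 4$ is a variant of the one in the latter lemma.

Section~\ref{sec:background} collects the known material that we need, and Section~\ref{sec:main} contains the proof of Theorem~\ref{main}.


\section{Background material}\label{sec:background}

Throughout, $q=2^k$. We write $O(X^j)$ for a polynomial with no term of degree greater than $j$. Parities of binomial coefficients are read off from Lucas's theorem: $\binom nj$ is odd precisely when every power of $2$ in the binary expansion of $j$ also occurs in that of $n$.


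\subsection{Collinearity and permutation polynomials}

The following translation is standard; compare \cite[Lemma~2.2]{DZ}.

\begin{lemma}\label{nuclei}
Let $f(X)\in\F_q[X]$ satisfy $1<\deg(f)<q$. Then
\begin{enumerate}
\item $(0:1:0)$ is an internal nucleus of $\cS_f$;
\item $(1:0:0)$ is an internal nucleus if and only if $f(X)$ permutes\/ $\F_q$;
\item $(a:f(a):1)$ is an internal nucleus if and only if $g_a(X)$ permutes\/ $\F_q$ and $g_a(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line at infinity meets $\cS_f$ in two points, and the other lines through $(0:1:0)$ and $(1:0:0)$ are the vertical and horizontal lines, respectively. This gives (1) and (2). The lines joining $(a:f(a):1)$ to the remaining points of $\cS_f$ have slopes $\infty$, $0$, and $g_a(x)$ with $x\in\F_q^*$. These slopes are distinct exactly when $g_a(X)$ permutes $\F_q^*$. In that case $g_a(0)=0$, because $\sum_{x\in\F_q}g_a(x)=0$ (as $\deg(g_a)<q-1$) and $\sum_{x\in\F_q^*}x=0$ (as $q>2$).
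\end{proof}


\subsection{Dickson polynomials}

For $b\in\F_q$ and $m\ge 1$, the \emph{Dickson polynomial}
\[
D_m(X,b):=\sum_{i=0}^{\lfloor m/2\rfloor}\frac{m}{m-i}\binom{m-i}{i}(-b)^iX^{m-2i}
\]
is characterized by $D_m(X+b/X,b)=X^m+(b/X)^m$; see \cite{LMT}. In particular
\[
D_{rs}(X,b)=D_r\bigl(D_s(X,b),b^s\bigr),\qquad
D_m(\lambda X,\lambda^2b)=\lambda^mD_m(X,b),
\]
and $D_m(X,0)=X^m$. The integer factors for $i=1,2,3$ are $m$, $m(m-3)/2$ and $m(m-4)(m-5)/6$. So if $m$ is odd then in $\F_q[X]$ we have
\begin{equation}\label{top}
D_m(X,b)=X^m+bX^{m-2}+\frac{m-3}2b^2X^{m-4}+\frac{m-5}2b^3X^{m-6}+O(X^{m-8}),
\end{equation}
where terms with negative exponent are to be omitted. We also need Dickson's criterion \cite[Thm.~3.2]{LMT}.

\begin{lemma}\label{Dickson}
For $b\in\F_q^*$, the polynomial $D_m(X,b)$ permutes\/ $\F_q$ if and only if $\gcd(m,q^2-1)=1$.
\end{lemma}

Note that $3$ always divides $q^2-1$, while $5$ divides $q^2-1$ exactly when $k$ is even.


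\subsection{Exceptional polynomials}

\begin{defn}
A polynomial $f(X)\in\F_q[X]$ is \emph{exceptional} if every absolutely irreducible factor of $f(X)+f(Y)$ in $\F_q[X,Y]$ is a constant multiple of $X+Y$. It is \emph{indecomposable} if $\deg(f)>1$ and $f(X)$ is not a composition of two polynomials in $\F_q[X]$ of smaller degree.
\end{defn}

The next lemma is a well-known consequence of Weil's bound; we recall the argument, following \cite{Fan}.

\begin{lemma}\label{Weil}
A permutation polynomial $f(X)$ of\/ $\F_q$ of degree $n\le q^{1/4}$ is exceptional.
\end{lemma}

\begin{proof}
Otherwise $f(X)+f(Y)$ has an absolutely irreducible factor $H\in\F_q[X,Y]$ of degree $m<n$ with $H(X,X)\ne 0$. All zeros of $H$ in $\F_q^2$ lie on the diagonal, so there are at most $m$ of them. But Weil's bound, in the form \cite[Cor.~2(b)]{LY}, says that the number of zeros is at least
\[
q+1-(m-1)(m-2)\sqrt q-m>\sqrt q\,(\sqrt q-m^2)-m\ge n^2-m^2-m>m.\qedhere
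\]
\end{proof}

In even degree we need only one coefficient. We obtain it from the familiar principle that a smooth rational point lies on a component defined over the ground field; a similar principle for surfaces is used in \cite{CS}.

\begin{lemma}\label{even}
A permutation polynomial $f(X)$ of\/ $\F_q$ of even degree $n\le q^{1/4}$ has no term of degree $n-1$.
\end{lemma}

\begin{proof}
Write $f(X)=\sum_{j=0}^n c_jX^{n-j}$, and suppose that $c_1\ne 0$. The homogenization of $(f(X)+f(Y))/(X+Y)$ is
\[
\Phi(X,Y,Z):=\sum_{j=0}^{n-1}c_jZ^j\,\frac{X^{n-j}+Y^{n-j}}{X+Y},
\]
and $\Phi(1,1,Z)=\sum_j(n-j)c_jZ^j$ has a simple root at $Z=0$. Hence, up to scalars, $\Phi$ has a unique absolutely irreducible factor $H$ vanishing at $(1,1,0)$. By uniqueness, the $q$-th power map on coefficients preserves $H$ up to a scalar, so we may take $H\in\F_q[X,Y,Z]$. Neither $Z$ nor $X+Y$ divides $\Phi$, since $\Phi(X,Y,0)\ne 0$ and $\Phi(1,1,Z)\ne0$. Thus the factor $H(X,Y,1)$ shows that $f(X)$ is not exceptional, contrary to Lemma~\ref{Weil}.
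\end{proof}

In odd degree we use the finite-field form of Fried's theorem \cite{Fried} on Schur's conjecture. It is proved in \cite[Appendix]{Muller}, using theorems of Burnside and Schur on permutation groups together with a genus computation; see also \cite[\S 2]{Z}.

\begin{thm}\label{Schur}
Let $u(X)\in\F_q[X]$ be indecomposable and exceptional, of degree $s$ coprime to $q$. Then $s$ is prime, and $u(X)=\rho(D_s(\eta(X),b))$ for some $b\in\F_q$ and some degree-one $\rho(X),\eta(X)\in\F_q[X]$.
\end{thm}

\begin{cor}\label{inner}
Let $h(X)$ be a monic permutation polynomial of\/ $\F_q$ of odd degree, with $1<\deg(h)\le q^{1/4}$. Then $h(X)=v(D_s(X+c,b))$ for some monic $v(X)\in\F_q[X]$, some odd prime $s$, and some $b,c\in\F_q$.
\end{cor}

\begin{proof}
Write $h(X)=w(u(X))$ over $\F_q$, with $u(X)$ indecomposable. Then $u(X)$ permutes $\F_q$, so Lemma~\ref{Weil} and Theorem~\ref{Schur} apply to it. The identity $D_s(\lambda X,b)=\lambda^sD_s(X,b/\lambda^2)$ allows us to make $\eta(X)$ monic, and we put $v(X):=w(\rho(X))$.
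\end{proof}


\section{Proof of Theorem~\ref{main}}\label{sec:main}

We will deduce Theorem~\ref{main} from the following statement about polynomials.

\begin{thm}\label{main2}
Let $f(X)$ be a permutation polynomial of\/ $\F_q$ of degree $n$, where $1<n\le q^{1/4}$. Suppose that the set
\[
\Lambda:=\{a\in\F_q: g_a(X)\text{ permutes\/ $\F_q$ and }g_a(0)=0\}
\]
has at least four elements. Then $n$ is either $6$ or a power of $2$, and $f(X)=\rho(\eta(X)^n)$ for some degree-one $\rho(X),\eta(X)\in\F_q[X]$.
\end{thm}

The conditions on $k$ come from Segre's examples. Their usual verification, given also in \cite[Lemma~3.2]{DZ}, takes only a few lines.

\begin{lemma}\label{Segre}
Suppose that $1<n<q$, and that $n=6$ or $n=2^\ell$. If $k$ satisfies the corresponding condition in item $(3)$ of Theorem~\ref{main}, then $\cS_{X^n}$ is a hyperoval. Otherwise, no point $(a:a^n:1)$ with $a\ne0$ is an internal nucleus of $\cS_{X^n}$.
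\end{lemma}

\begin{proof}
We apply Lemma~\ref{nuclei} with $f(X)=X^n$. If $n=2^\ell$ then $f(X)$ permutes $\F_q$, and $g_a(X)=X^{n-1}$ does so exactly when $\gcd(2^\ell-1,2^k-1)=1$, that is, when $\gcd(k,\ell)=1$. If $n=6$ then $g_a(X)=X^5+a^2X^3+a^4X=D_5(X,a^2)$. For $a\ne0$ this permutes $\F_q$ exactly when $k$ is odd, and for odd $k$ both $g_0(X)=X^5$ and $X^6$ permute $\F_q$ as well.
\end{proof}

The next lemma contains everything we need to know about permutation polynomials of odd degree. Define the \emph{gap} of $X^d+c_1X^{d-1}+\dots+c_d$ to be the least $e$ with $c_e\ne 0$, or $\infty$ if there is no such $e$.

\begin{lemma}\label{gap}
Let $g(X)=X^d+c_1X^{d-1}+\dots+c_d$ be a permutation polynomial of\/ $\F_q$ of odd degree $d\le q^{1/4}$, with $c_1=c_d=0$ and with finite gap $e$. Then
\begin{enumerate}
\item $4\nmid e$, $\gcd(e,q-1)=1$, and $2\le e\le d-2$;
\item if $e>2$ then $c_{e+1}=c_{e+2}=0$;
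\item if $e=2$ then $c_3=0$ and $c_4=\frac{d-3}2c_2^2$; moreover $c_6=\frac{d-5}2c_2^3$ when $d>5$, and $c_5=0$ when $k$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g(X)=h(X^t)$ with $t$ as large as possible. Then $t$ is odd, and both $X^t$ and $h(X)$ permute $\F_q$, so that $\gcd(t,q-1)=1$. Since $g(0)=0$ and $g(X)\ne X^d$, the odd integer $m:=\deg(h)$ is at least $3$. Corollary~\ref{inner} gives $h(X)=v(D_s(X+c,b))$, where $(b,c)\ne(0,0)$ by the maximality of $t$. As $r:=\deg(v)$ is odd and $s\ge 3$, it follows from \eqref{top} that
\[
h(X)=(X+c)^m+b(X+c)^{m-2}+O(X^{m-3}).
\]
Hence $e=t$ if $c\ne0$, and $e=2t$ if $c=0$. In both cases $4\nmid e$ and $\gcd(e,q-1)=1$.

If $t>1$ then $3\le t\le e\le d-t$. Also $t$ divides neither $e+1$ nor $e+2$, so $c_{e+1}=c_{e+2}=0$.

If $t=1$ then $c=c_1=0$, so that $e=2$ and $c_2=b\ne0$. Here $D_s(X,b)$ permutes $\F_q$, so Lemma~\ref{Dickson} shows that $d\ge s\ge5$, and that $s\ge 7$ when $k$ is even. Both $g(X)$ and $D_d(X,b)$ are monic polynomials of degree $r$ in $D_s(X,b)$, and $D_s(X,b)=X^s+O(X^{s-2})$. Therefore
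\[
g(X)=D_d(X,b)+\kappa X^{d-s}+O(X^{d-s-2})
\]
for some $\kappa\in\F_q$, and (3) follows from \eqref{top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $f(X)=\sum_{j=0}^nc_jX^{n-j}$ with $c_0=1$. We are also free to replace $f(X)$ by a translate $f(X+a)$, since this merely translates $\Lambda$. Write $g_a(X)=\sum_{j=0}^{n-1}c_j(a)X^{n-1-j}$, so that
\begin{equation}\label{shift}
c_j(a)=\sum_{i=0}^j\binom{n-i}{j-i}c_i\,a^{j-i}\qquad(0\le j\le n-1).
\end{equation}
In particular $c_j(0)=c_j$. Let $e(a)$ denote the gap of $g_a(X)$.

If $n$ were odd, then Lemma~\ref{even} applied to $g_a(X)$ would give $0=c_1(a)=a+c_1$ for every $a\in\Lambda$, which is impossible. So $n$ is even, and Lemma~\ref{even} applied to $f(X)$ gives $c_1(a)=c_1=0$ for all $a$. Thus Lemma~\ref{gap} applies to $g_a(X)$, with $d=n-1$, whenever $a\in\Lambda$ and $e(a)<\infty$.

Suppose that $e(a)=\infty$ for all $a\in\Lambda$. After translating so that $0\in\Lambda$, we have $f(X)=X^n+c_n$. Any nonzero $a\in\Lambda$ then satisfies $(X+a)^n=X^n+a^n$, so $n$ is a power of $2$ and we are done. From now on we assume that $e(a)$ is finite for some $a\in\Lambda$; in particular $n>2$.

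\smallskip
\emph{Case 1: $n\equiv0\pmod 4$.}
Translate so that $0\in\Lambda$ and $e:=e(0)$ is the smallest of the gaps $e(a)$ with $a\in\Lambda$. Since $4\nmid e$, the integer $\binom ne$ is even, so \eqref{shift} gives $c_e(a)=c_e\ne0$ for all $a$. By minimality, $e(a)=e$ for every $a\in\Lambda$. Lemma~\ref{gap} now yields
\[
c_{e+1}(a)=c_{e+2}(a)=0\qquad\text{for all $a\in\Lambda$},
\]
where for $e=2$ we use that $(d-3)/2$ is even. In particular $c_{e+1}=c_{e+2}=0$. Put $i:=1$ if $e$ is odd, and $i:=2$ if $e\equiv 2\pmod 4$. Then $\binom{n-e}{i}$ is odd, so for $a\in\Lambda$ equation \eqref{shift} reads
\[
0=c_{e+i}(a)=\binom{n}{e+i}a^{e+i}+c_ea^i.
\]
As $c_e\ne0$, every nonzero $a\in\Lambda$ must satisfy $a^e=c_e$. Since $\gcd(e,q-1)=1$, there is at most one such $a$, a contradiction.

\smallskip
\emph{Case 2: $n\equiv2\pmod 4$.}
Here $n\ge6$ and $c_2(a)=a^2+c_2$. Translating by $\sqrt{c_2}$, we may assume that $c_2=0$. Let $a$ range over $\Lambda\setminus\{0\}$, which has at least three elements. Then $c_2(a)=a^2$ and $e(a)=2$. Since $(d-3)/2$ is odd, and $\binom nj$ is even for odd $j$, Lemma~\ref{gap} and \eqref{shift} give in turn
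\[
0=c_3(a)=c_3\qquad\text{and}\qquad a^4=c_4(a)=\binom n4a^4+c_4.
\]
The second equation holds for more than one $a$, so $\binom n4$ is odd and $c_4=0$. Thus $n\equiv6\pmod 8$, and \eqref{shift} gives $c_5(a)=c_5$. If $n=6$ then $c_5=g_a(0)=0$, so that $f(X)=X^6+c_6$, as desired.

Suppose instead that $n>6$. Since $(d-5)/2$ is even and $\binom n6$ is odd, Lemma~\ref{gap} and \eqref{shift} give
\[
0=c_6(a)=a^6+c_5a+c_6.
\]
So the line $Y=c_5X+c_6Z$ contains three points of $\cS_{X^6}$, and Lemma~\ref{Segre} forces $k$ to be even. Then $c_5=c_5(a)=0$ by Lemma~\ref{gap}, whence $c_6=a^6\ne0$. The equation $a^6=c_6$ has at most three solutions in characteristic $2$, so $\Lambda$ must contain $0$. But $e(0)=6$ and $3\mid q-1$, which contradicts item (1) of Lemma~\ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f(X)=\rho(\eta(X)^n)$ with $\rho(X),\eta(X)\in\F_q[X]$ of degree one, then the affine map $(x,y)\mapsto(\eta(x),\rho^{-1}(y))$ extends to a collineation taking $\cS_f$ to $\cS_{X^n}$. Hence (3) implies (2) by Lemma~\ref{Segre}, and (2) implies (1) by definition. If (1) holds, then Lemma~\ref{nuclei} and Theorem~\ref{main2} show that $f(X)$ has this form, with $n$ equal to $6$ or a power of $2$. Then $\cS_{X^n}$ has at least four finite internal nuclei, so Lemma~\ref{Segre} supplies the condition on $k$ in (3).
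\end{proof}

\begin{rmk}
Theorem~\ref{main} fails if only one finite point is required. For odd $k\ge15$, both $X^{10}$ and $X^9$ permute $\F_q$, so $(0:0:1)$ and the two infinite points are internal nuclei of $\cS_{X^{10}}$; yet this set is not a hyperoval, by Theorem~\ref{main}. We have not determined whether two or three finite points suffice.
\end{rmk}


\end{document}
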